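\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bH}{\mathbf H}
\newcommand{\zbar}{\bar{z}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Increments and the nonlinear Beltrami equation]
{Increments of quasiconformal mappings and\\ the nonlinear Beltrami equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quasiconformal mappings, nonlinear Beltrami equation, fields of solutions}
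\subjclass[2020]{Primary 30C62; Secondary 35J60, 35J46}

\begin{document}

\frenchspacing

\begin{abstract}
\noindent We give a short and self-contained proof of the theorem of Astala, Clop, Faraco and J\"a\"askel\"ainen that a regular equation $\partial_{\zbar}f=\cH(z,\partial_z f)$ is determined by its manifold of homeomorphic solutions. The proof rests on one estimate for the increments of a quasiconformal mapping. The same estimate shows that the solutions determine $\cH$ almost everywhere even when $\cH$ is only measurable in $z$ and Lipschitz in the gradient variable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent An $\R$-linear Beltrami equation can be read off from its two-dimensional space of quasiconformal solutions \cite{AN}, \cite{AJ}. Astala, Clop, Faraco and J\"a\"askel\"ainen \cite{ACFJ} extended this fact to sufficiently regular nonlinear equations
\begin{equation}\label{eq}
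\partial_{\zbar} f(z)=\cH(z,\partial_z f(z))\qquad\text{for almost every } z\in\C .
\end{equation}
Our purpose is to give a direct proof of their result.

By a \emph{structure function} we mean a map $\cH:\C\times\C\to\C$ with the following properties, for some constant $0\leq k<1$.
\begin{enumerate}[(H1)]
\item For almost every $z$, the map $\cH(z,\cdot)$ is $k$-Lipschitz and $\cH(z,0)=0$.
\item Each of the functions $\cH(\cdot,w)$, $w\in\C$, is measurable.
\end{enumerate}
Solutions are always taken in $W^{1,2}_{\loc}(\C)$, so the homeomorphic ones are $K$-quasiconformal with $K=\frac{1+k}{1-k}$. Two values need not determine such a solution \cite{ACFJS}, and we adopt the terminology of \cite{ACFJ}.

\begin{defn}[Uniqueness property and field]
A structure function $\cH$ has the \emph{uniqueness property} if, whenever $z_0\neq z_1$ and $\omega_0\neq\omega_1$, exactly one homeomorphic solution of \eqref{eq} sends $z_0$ to $\omega_0$ and $z_1$ to $\omega_1$. Its \emph{field} $\cF_\cH=\{\phi_a\}_{a\in\C}$ then consists of $\phi_0\equiv0$ and the homeomorphic solutions with $\phi_a(0)=0$, $\phi_a(1)=a\neq0$.
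\end{defn}

\begin{defn}[Regular structure function]
A structure function with the uniqueness property is \emph{regular} if there is $\alpha\in(0,1)$ such that $D_w\cH$ is locally $\alpha$-H\"older continuous on $\C\times\C$ and, for each bounded $\Omega\subset\C$,
\begin{equation}\label{holder}
|\cH(z_1,w)-\cH(z_2,w)|\leq \bH_\alpha(\Omega)\,|z_1-z_2|^\alpha|w|,\qquad z_1,z_2\in\Omega,\ w\in\C .
\end{equation}
\end{defn}

To recover the equation from a field $\cF=\{\phi_a\}$ one sets
\begin{equation}\label{HF}
\cH_\cF\big(z,\partial_z\phi_a(z)\big)=\partial_{\zbar}\phi_a(z).
\end{equation}
The difficulty is to show that the derivatives $\partial_z\phi_a(z)$ reach enough values. The following two statements contain Theorems 1.5 and 1.6 of \cite{ACFJ}. The first is proved there for regular $\cH$; we need no assumption on $D_w\cH$.

\begin{thm}\label{main}
Let $\cH$ have the uniqueness property and satisfy \eqref{holder}. Then each $\phi_a$ is of class $C^1$, and for every $z\in\C$ the map $a\mapsto\partial_z\phi_a(z)$ is continuous, proper and onto $\C$. Formula \eqref{HF} defines $\cH_{\cF_\cH}$ on all of $\C\times\C$, and
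$$\cH_{\cF_\cH}=\cH .$$
If all the $\phi_a$ also solve the equation of a structure function $\widetilde\cH$, then $\widetilde\cH(z,\cdot)=\cH(z,\cdot)$ for almost every $z$.
\end{thm}

\begin{thm}\label{homeo}
If $\cH$ is regular, then for every $z\in\C$ the map $a\mapsto\partial_z\phi_a(z)$ extends to a homeomorphism of the Riemann sphere.
\end{thm}

The only earlier proof we know, that of \cite{ACFJ}, begins with two theorems from the companion paper \cite{ACFKJ}. One is a nonlinear Schauder estimate, obtained from a Riemann--Hilbert problem and a Morrey--Campanato iteration. The other is a lower bound for the Jacobian, obtained from an equation for the inverse map. The field is then differentiated in $a$, its mixed derivatives are controlled by interpolation, a null Lagrangian is shown not to vanish, and the monodromy theorem is applied.

We use none of these steps. For a homeomorphic solution $f$, the increment $f(z+h)-f(z)$ has no zeros, so we may take its $n$th root. For large $n$ the root grows so slowly that a single application of Caccioppoli's inequality shows it to be nearly constant. This gives
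\begin{equation}\label{idea}
\frac{f(z+2h)-f(z)}{2\,(f(z+h)-f(z))}=1+O(|h|^\gamma),
\end{equation}
uniformly in $f$. Hence the derivative exists and differs from the difference quotient by a small \emph{relative} error. Since a difference quotient can be prescribed at will, so can the derivative.

The manifold structure of the field \cite[Theorem 1.3 and Section 3]{ACFJ} plays no part in this argument. It too has a short proof, which we include.

\begin{thm}\label{manifold}
Let $\cH$ have the uniqueness property, and let $\cH(z,\cdot)\in C^1(\C)$ for every $z$. Then $a\mapsto\phi_a$ is a $C^1$-embedding of $\C$ into $W^{1,2}_{\loc}(\C)$ and into $L^\infty_{\loc}(\C)$. Its derivative at $a$ in a direction $e\neq0$ is the quasiconformal solution of
\begin{equation}\label{lin}
\partial_{\zbar}f=\partial_w\cH(z,\partial_z\phi_a)\,\partial_zf+\partial_{\bar w}\cH(z,\partial_z\phi_a)\,\overline{\partial_zf}
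\end{equation}
with $f(0)=0$ and $f(1)=e$.
\end{thm}

It is asked in \cite{ACFJ} how much regularity of $\cH$ these results require. For the determination of $\cH$ by its field, none is needed.

\begin{thm}\label{measurable}
Let $\cH$ be any structure function with the uniqueness property. Then for almost every $z$ the set $\{\partial_z\phi_a(z):a\in\Q+i\Q\}$ is dense in $\C$. If all the $\phi_a$ also solve the equation of a structure function $\widetilde\cH$, then $\widetilde\cH(z,\cdot)=\cH(z,\cdot)$ for almost every $z$.
\end{thm}

Several of our ideas have precedents. For autonomous equations the quasiregularity of increments is well known, see \cite{Sv} and \cite[Proposition~2.1]{ACFKJ}, and their lack of zeros underlies the Jacobian bound of \cite{ACFKJ}. Our Lemma~\ref{key} may be viewed as a quantitative form of \cite[Theorem~1.4]{ACFJS}, which says that the homeomorphic solutions of an autonomous equation are affine. The passage from \eqref{idea} to differentiability is a classical device in one real variable, compare \cite{Ca}. The proof of Theorem~\ref{manifold} keeps the compactness and uniqueness scheme of \cite{ACFJ}, but an exact linear equation for $\phi_b-\phi_a$ removes the error terms. We treat only global homeomorphic solutions, and do not recover the H\"older exponents or the local results of \cite{ACFKJ}, \cite{ACFJK}.

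\smallskip

The paper is arranged as follows. Section~\ref{secinc} contains the estimate for increments, and Section~\ref{secholder} applies it to equations satisfying \eqref{holder}. Theorems~\ref{main} and~\ref{homeo} are proved in Section~\ref{secFH}. The two remaining sections, on which those proofs do not depend, give Theorems~\ref{manifold} and~\ref{measurable}.

\section{Increments}\label{secinc}

\noindent We write $\D_R=\D(0,R)$. In this section $C$ denotes constants depending only on $k$. Besides Morrey's inequality, the proofs of Theorems~\ref{main} and~\ref{homeo} use two classical facts.
\begin{enumerate}[(Q1)]
\item If $g:\C\to\C$ is $K$-quasiconformal, $t\geq1$ and $|x-z|\leq t|y-z|$, then $|g(x)-g(z)|\leq Ct^K|g(y)-g(z)|$; see \cite[Corollary 3.10.4]{AIM}.
\item For $1<q<\infty$ and compactly supported $\psi\in W^{1,q}(\C)$ one has $\|\partial_z\psi\|_{q}\leq S_q\|\partial_{\zbar}\psi\|_{q}$, where $S_2=1$ and $S_q\to1$ as $q\to2$. We can fix $p=p(k)>2$ so that $kS_p<1$ and all $K$-quasiconformal maps of $\C$ lie in $W^{1,p}_{\loc}(\C)$; see \cite[Chapters 4 and 5]{AIM}.
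\end{enumerate}

Let $q\in\{2,p\}$, and let $v\in W^{1,q}_{\loc}(\C)$ satisfy $|\partial_{\zbar}v|\leq k|\partial_zv|+E$ almost everywhere in $\D_{2R}$, with $E\geq0$. For a cutoff function $\chi\in C_0^\infty(\D_{2R})$, equal to $1$ on $\D_R$, with $0\leq\chi\leq1$ and $|\nabla\chi|\leq2/R$, we have $|\partial_{\zbar}(\chi v)|\leq k|\partial_z(\chi v)|+\chi E+|v||\nabla\chi|$. Thus (Q2) gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\|Dv\|_{L^q(\D_R)}\leq C\big(R^{-1}\|v\|_{L^q(\D_{2R})}+\|E\|_{L^q(\D_{2R})}\big).
\end{equation}

Call a $K$-quasiconformal map $g$ of $\C$ \emph{normalized} if $g(0)=0$ and $g(1)=1$. For such a map and for $R\geq1$, $|z|\leq R$, $0<|h|\leq1$,
\begin{equation}\label{growth}
|g(z)|\leq CR^K,\qquad |g(z+h)-g(z)|\geq C^{-1}(|h|/R)^K .
\end{equation}
Both bounds come from (Q1), the second by applying it to each term in $1\leq|g(1)-g(z)|+|g(0)-g(z)|$. By \eqref{cacc} with $E=0$ we also have
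\begin{equation}\label{Dg}
\|Dg\|_{L^p(\D_R)}\leq CR^K,\qquad R\geq1 .
\end{equation}

\begin{lem}\label{key}
There is $\sigma=\sigma(k)\in(0,1)$ with the following property. Let $g$ be a normalized $K$-quasiconformal map, $u(z)=g(z+1)-g(z)$ and $R\geq1$. If $|\partial_{\zbar}u|\leq k|\partial_zu|+E$ almost everywhere in $\D_{2R}$, with $E\geq0$, then
$$
|g(2)-2|\leq C\big(R^{-\sigma}+R^K\|E\|_{L^p(\D_{2R})}\big).
$$
\end{lem}

\begin{proof}
Fix an integer $n$ so large that $\sigma:=1-\frac2p-\frac Kn>0$. As $g$ is injective, $u$ has no zeros. Let $v=u^{1/n}\in W^{1,p}_{\loc}(\C)$ be the continuous root with $v(0)=1$. By \eqref{growth}, $C^{-1}R^{-K}\leq|u|\leq CR^K$ in $\D_{2R}$. Since $Dv=\frac{v}{nu}Du$, we have in this disk
$$
|v|\leq CR^{K/n},\qquad |\partial_{\zbar}v|\leq k|\partial_zv|+CR^KE .
$$
Morrey's inequality and \eqref{cacc} now give
$$
|v(1)-1|\leq C\|Dv\|_{L^p(\D_1)}\leq C\big(R^{-1+\frac2p+\frac Kn}+R^K\|E\|_{L^p(\D_{2R})}\big).
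$$
Finally $|v(1)|\leq C$, so $|g(2)-2|=|v(1)^n-1|\leq C|v(1)-1|$.
\end{proof}

\section{H\"older continuous $\cH$-equations}\label{secholder}

\noindent Put $\Delta_hf(z)=(f(z+h)-f(z))/|h|$, and let $\partial_1$, $\partial_i$ be the derivatives in the directions $1$ and $i$. Numbers of the form $2^{-m}$, $m\geq0$, will be called dyadic. The next result does not assume the uniqueness property.

\begin{prop}\label{quot}
Let the structure function $\cH$ satisfy \eqref{holder}, and let $\rho\geq1$. Every homeomorphic solution $f$ of \eqref{eq} is of class $C^1$. Moreover, for $z,z'\in\D_\rho$, $e\in\{1,i\}$ and dyadic $t\leq t_0$,
\begin{enumerate}
\item[(a)] $|\Delta_{te}f(z)-\partial_ef(z)|\leq Ct^\gamma|\partial_ef(z)|$,
\item[(b)] $C^{-1}|f(1)-f(0)|\leq|\partial_ef(z)|\leq C|f(1)-f(0)|$,
\item[(c)] $|\partial_ef(z)-\partial_ef(z')|\leq C|f(1)-f(0)|\,|z-z'|^{\gamma/2}$.
\end{enumerate}
Here $\gamma=\gamma(k,\alpha)\in(0,1)$, while $C$ and $t_0>0$ depend only on $k$, $\alpha$, $\rho$ and $\bH:=\bH_\alpha(\D_{\rho+4})$.
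\end{prop}

\begin{proof}
Set $\theta=\alpha/(2K+\sigma)<1$ and $\gamma=\sigma\theta$. Given $z\in\D_\rho$ and $0<|h|\leq1$, let
$$
g(\zeta)=\frac{f(z+h\zeta)-f(z)}{f(z+h)-f(z)},\qquad u(\zeta)=g(\zeta+1)-g(\zeta),\qquad R=|h|^{-\theta}.
$$
For $\zeta\in\D_{2R}$ the points $x=z+h\zeta$ and $x+h$ lie in $\D_{\rho+3}$. By \eqref{eq}, (H1) and \eqref{holder}, for almost every such $x$,
$$
|\partial_{\zbar}f(x+h)-\partial_{\zbar}f(x)|\leq k|\partial_zf(x+h)-\partial_zf(x)|+\bH|h|^\alpha|\partial_zf(x)| .
$$
In other words,
\begin{equation}\label{uineq}
|\partial_{\bar\zeta}u|\leq k|\partial_\zeta u|+\bH|h|^\alpha|\partial_\zeta g|\qquad\text{a.e. in }\D_{2R}.
\end{equation}
Lemma~\ref{key} and \eqref{Dg} therefore yield
\begin{equation}\label{ratio}
\left|\frac{\Delta_{2h}f(z)}{\Delta_hf(z)}-1\right|=\frac{|g(2)-2|}{2}\leq C\big(R^{-\sigma}+R^{2K}|h|^\alpha\big)=2C|h|^\gamma .
\end{equation}

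Apply this with $h=2^{-l}te$, $l=1,\dots,j$, and multiply:
$$
\frac{\Delta_{te}f(z)}{\Delta_{2^{-j}te}f(z)}=\prod_{l=1}^j\big(1+\epsilon_l(z)\big),\qquad|\epsilon_l(z)|\leq C(2^{-l}t)^\gamma .
$$
Choose a dyadic $t_0$ so small that $\sum_l|\epsilon_l|\leq\frac14$ for $t\leq t_0$. As $j\to\infty$ the product converges uniformly on $\D_\rho$, and its limit is within $\min\{Ct^\gamma,\frac12\}$ of $1$. Hence the continuous functions $\Delta_{2^{-j}te}f$ converge uniformly on $\D_\rho$, necessarily to the distributional derivative $\partial_ef$. This proves $f\in C^1$ and (a). It also shows that $|\partial_ef(z)|$ is comparable to $|\Delta_{t_0e}f(z)|$, which by \eqref{growth} is comparable to $|f(1)-f(0)|$. This is (b).

For (c), we use (a) in $\D_\rho$ and the Lipschitz bound that (b) gives in $\D_{\rho+1}$:
$$
|\partial_ef(z)-\partial_ef(z')|\leq C|f(1)-f(0)|\big(t^\gamma+|z-z'|/t\big).
$$
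It remains to take a dyadic $t\leq t_0$ comparable to $|z-z'|^{1/2}$.
\end{proof}

\section{From $\cF$ to $\cH$}\label{secFH}

\noindent Suppose that $\cH$ has the uniqueness property. We first recall from \cite{ACFJ} why $\phi_b-\phi_a$ is $K$-quasiconformal for $a\neq b$. It is $K$-quasiregular by (H1). If it took the same value $c$ at two points, the solutions $\phi_b$ and $\phi_a+c$ would agree at these points and hence everywhere, which forces $a=b$. Thus \eqref{growth} and \eqref{Dg} apply to $(\phi_b-\phi_a)/(b-a)$, and
\begin{equation}\label{lip}
\sup_{\D_R}|\phi_b-\phi_a|+\|D\phi_b-D\phi_a\|_{L^p(\D_R)}\leq CR^K|b-a|,\qquad R\geq1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{quot} each $\phi_a$ is $C^1$. By \eqref{holder}, both (H1) and the equation for $\phi_a$ then hold at every point. Fix $z\in\C$, and let
$$
X(a):=\partial_1\phi_a(z)=T\big(\partial_z\phi_a(z)\big),\qquad T(w):=w+\cH(z,w).
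$$
Since $\cH(z,\cdot)$ is a contraction, $T$ is a homeomorphism of $\C$. So it is enough to show that $X$ is continuous, proper and onto.

The maps $X_t(a)=\Delta_t\phi_a(z)$ are continuous by \eqref{lip}, and Proposition~\ref{quot} gives, for all $a$ and all dyadic $t\leq t_0$,
\begin{equation}\label{X}
|X_t(a)-X(a)|\leq Ct^\gamma|X(a)|,\qquad C^{-1}|a|\leq|X(a)|\leq C|a| .
\end{equation}
Hence $X$ is proper, and it is continuous as a locally uniform limit of the $X_t$. Clearly $X(0)=0$. Given $\xi\neq0$ and $t$, take the homeomorphic solution $f$ with $f(z)=0$ and $f(z+t)=t\xi$. Then $f-f(0)=\phi_{a_t}$ for some $a_t$, and $X_t(a_t)=\xi$. By \eqref{X}, as $t\to0$ we have $X(a_t)\to\xi$ while $a_t$ stays bounded. Any accumulation point $a$ of the $a_t$ satisfies $X(a)=\xi$.

Every $w$ is therefore of the form $\partial_z\phi_a(z)$, and for each such $a$ we have $\partial_{\zbar}\phi_a(z)=\cH(z,w)$. This says that $\cH_{\cF_\cH}=\cH$. Finally, for almost every $z$ the function $\widetilde\cH(z,\cdot)$ is continuous and agrees with $\cH(z,\cdot)$ on $\{\partial_z\phi_a(z):a\in\Q+i\Q\}$. This set is dense by what we have just proved.
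\end{proof}

When $\cH(z,\cdot)$ is $C^1$, define the $\R$-linear maps
\begin{equation}\label{L}
L_{a,b}(z)=\int_0^1D_w\cH\big(z,(1-s)\,\partial_z\phi_a(z)+s\,\partial_z\phi_b(z)\big)\,ds .
\end{equation}
They have norm at most $k$ and are measurable in $z$, because $D_w\cH$ is measurable in $z$ and continuous in $w$. Thus $(z,w)\mapsto L_{a,b}(z)w$ is a structure function. By the fundamental theorem of calculus, $f=\phi_b-\phi_a$ solves
\begin{equation}\label{Leq}
\partial_{\zbar}f=L_{a,b}(z)\,\partial_zf .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{homeo}]
Let $a\neq b$. By regularity of $\cH$ and Proposition~\ref{quot}(b) and (c), $L_{a,b}$ is locally H\"older continuous with exponent $\alpha\gamma/2$. So the structure function of \eqref{Leq} satisfies \eqref{holder} with this exponent. Proposition~\ref{quot}(b), applied to the homeomorphic solution $\phi_b-\phi_a$ of \eqref{Leq}, gives $X(b)\neq X(a)$. Together with Theorem~\ref{main}, this shows that $a\mapsto\partial_z\phi_a(z)$ is a continuous and proper bijection of $\C$. Such a map extends to a homeomorphism of the sphere.
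\end{proof}

\section{Manifolds}

\noindent From now on we use two more standard facts.
\begin{enumerate}[(Q1)]
\setcounter{enumi}{2}
\item If $g_j$ are $K$-quasiconformal maps of $\C$ with $g_j(0)=0$ and $g_j(1)\to\xi\neq0$, then a subsequence converges locally uniformly to a $K$-quasiconformal map \cite[Theorem 3.9.4]{AIM}.
\item Structure functions that are $\R$-linear in $w$ have the uniqueness property \cite[Theorem 6.2.3 and Corollary 6.2.4]{AIM}.
\end{enumerate}

\begin{lem}\label{stab}
Let $\cH_0,\cH_1,\dots$ be structure functions with the same $k$, such that $\cH_j(\cdot,w)\to\cH_0(\cdot,w)$ locally in measure for every $w$. For $j\geq1$ let $g_j$ be a homeomorphic solution for $\cH_j$, with $g_j(0)=0$ and $g_j(1)\to\xi\neq0$. Then a subsequence converges, locally uniformly and in $W^{1,2}_{\loc}(\C)$, to a homeomorphic solution for $\cH_0$.
\end{lem}

\begin{proof}
By (Q3) we may assume that $g_j\to g$ locally uniformly, with $g$ quasiconformal. Write
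\begin{equation}\label{Ej}
\partial_{\zbar}g_j=\cH_0(z,\partial_zg_j)+E_j .
\end{equation}
By (H1) and a finite covering of the disk $|w|\leq M$, the functions $\sup_{|w|\leq M}|\cH_j(\cdot,w)-\cH_0(\cdot,w)|$ tend to zero locally in measure, for each $M$. The $\partial_zg_j$ are bounded in $L^p_{\loc}$ by \eqref{Dg}, so Chebyshev's inequality shows that $E_j\to0$ locally in measure. As $|E_j|\leq2|\partial_zg_j|$ and $p>2$, it follows that $E_j\to0$ in $L^2_{\loc}$.

Now $v=g_j-g_l$ satisfies $|\partial_{\zbar}v|\leq k|\partial_zv|+|E_j|+|E_l|$. By \eqref{cacc} with $q=2$, the sequence $Dg_j$ is Cauchy in $L^2_{\loc}$, and we can pass to the limit in \eqref{Ej}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{manifold}]
Equation \eqref{lin} is \eqref{Leq} with $b=a$. By (Q4) it has a field $\{\psi_{a,e}\}_{e\in\C}$. Real multiples and differences of members of this field solve \eqref{lin}, and they are homeomorphic or zero by the first paragraph of Section~\ref{secFH}. Hence $e\mapsto\psi_{a,e}$ is $\R$-linear.

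Let $b_j\to a$. By \eqref{lip}, every subsequence has a further subsequence along which $\partial_z\phi_{b_j}\to\partial_z\phi_a$ almost everywhere. Therefore $L_{a,b_j}$ and $L_{b_j,b_j}$ both tend to $L_{a,a}$ locally in measure. If $b_j\neq a$ and $(b_j-a)/|b_j-a|\to e$, then Lemma~\ref{stab} and (Q4) give
\begin{equation}\label{limits}
\frac{\phi_{b_j}-\phi_a}{|b_j-a|}\to\psi_{a,e},
\end{equation}
locally uniformly and in $W^{1,2}_{\loc}(\C)$. As the unit circle is compact, this means that $\phi_b-\phi_a=\psi_{a,b-a}+o(|b-a|)$ in both topologies. In the same way $\psi_{b,e}\to\psi_{a,e}$ as $b\to a$, so $a\mapsto\phi_a$ is $C^1$.

The differential is injective because $\psi_{a,e}(1)=e$, and its range is complemented because it is finite-dimensional. By \eqref{growth}, $|\phi_b-\phi_a|\geq C^{-1}|b-a|$ on the annulus $\frac12\leq|z|\leq1$, so $a\mapsto\phi_a$ is also a homeomorphism onto its image.
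\end{proof}

\begin{rem}
The non-degeneracy statement \cite[Proposition 1.8]{ACFJ} follows as well. If $\cH$ is regular and $a,b$ stay bounded, the local H\"older norms of $L_{a,b}$ stay bounded. By Proposition~\ref{quot} and the Arzel\`a--Ascoli theorem, \eqref{limits} and the convergence $\psi_{b,e}\to\psi_{a,e}$ then hold in $C^1_{\loc}$. Hence $D_a[\partial_z\phi_a(z)]\,e=\partial_z\psi_{a,e}(z)$. This is continuous in $(z,a)$, and it is nonzero for $e\neq0$ by Proposition~\ref{quot}(b). So $\det D_a[\partial_z\phi_a(z)]$ never vanishes and has constant sign.
\end{rem}

\section{Measurable $\cH$-equations}

\noindent Suppose first that $\cH$ does not depend on $z$, and let $f$ be a homeomorphic solution. Then \eqref{uineq} holds in the whole plane with $\bH=0$, for every $z$ and $h\neq0$. Letting $R\to\infty$ in Lemma~\ref{key}, we get $f(z+2h)-2f(z+h)+f(z)=0$. Being continuous, $f$ is affine. We have recovered \cite[Theorem 1.4]{ACFJS}, and a blow-up at a Lebesgue point reduces the general case to this one.

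\begin{proof}[Proof of Theorem~\ref{measurable}]
The second claim follows from the first as in Theorem~\ref{main}. If the first fails, there are $w\neq0$, $\epsilon>0$ and a set $A$ of positive measure on which $|\partial_z\phi_a-w|\geq\epsilon$ for all $a\in\Q+i\Q$. By \eqref{lip}, for each $a\in\C$ this inequality holds almost everywhere on $A$.

Choose a density point $z_0$ of $A$ at which (H1) holds and which is a Lebesgue point of $\cH(\cdot,w')$ for all $w'\in\Q+i\Q$. Put $\cH_0=\cH(z_0,\cdot)$. By (H1), for every $w'\in\C$ the functions $\zeta\mapsto\cH(z_0+r\zeta,w')$ tend to $\cH_0(w')$ locally in measure as $r\to0$. Let $\xi=w+\cH_0(w)\neq0$. As in the proof of Theorem~\ref{main}, choose $a_r$ with $\Delta_r\phi_{a_r}(z_0)=\xi$, and set
$$
g_r(\zeta)=\frac{\phi_{a_r}(z_0+r\zeta)-\phi_{a_r}(z_0)}{r}.
$$
Then $\partial_{\bar\zeta}g_r=\cH(z_0+r\zeta,\partial_\zeta g_r)$, $g_r(0)=0$ and $g_r(1)=\xi$. By Lemma~\ref{stab}, along some sequence $r\to0$ the $g_r$ converge, locally uniformly and in $W^{1,2}_{\loc}(\C)$, to a homeomorphic solution $g$ for $\cH_0$. This solution is affine, so $g(\zeta)=w'\zeta+\cH_0(w')\bar\zeta$ for some $w'$. Since $w'+\cH_0(w')=g(1)=\xi$, we have $w'=w$. Therefore
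$$
\epsilon^2\,\frac{|A\cap\D(z_0,r)|}{r^2}\leq\int_{\D_1}|\partial_\zeta g_r-w|^2\to0
$$
along this sequence. But $z_0$ is a density point, so the left side tends to $\pi\epsilon^2$, a contradiction.
\end{proof}

\begin{rem}
The uniqueness property is not essential here. Every structure function has a normalized homeomorphic solution \cite[Theorem 8.2.1]{AIM}, and hence, after composing with similarities, one with prescribed distinct values at two given points. By separability there is a sequence of homeomorphic solutions whose $z$-derivatives are dense in $L^2_{\loc}$ among those of all homeomorphic solutions. Using this sequence in place of $\{\phi_a:a\in\Q+i\Q\}$, the proof above shows that \emph{every} structure function is determined almost everywhere by its homeomorphic solutions.
\end{rem}

\end{document}
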